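# On nearly closed chains of regular simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular tetrahedra glued face to face never form a closed ring. We determine how close they can come without overlapping: the least number of tetrahedra needed to leave a gap of at most $\varepsilon$ is of order $\log(1/\varepsilon)$. The construction of Elgersma and Wagon gives a gap of order $1/n$ with $n$ tetrahedra. Our result holds for regular simplices in every dimension $d\ge3$. We also join any two well-separated simplices, to within $\varepsilon$, by a non-overlapping chain whose length has the optimal order of growth. The proof combines spectral gaps for groups of Euclidean motions with a trilinear estimate for sparse sets of words.

## 1. Introduction

In 1957 Steinhaus [St] asked whether regular tetrahedra can be joined face to face into a closed ring. Świerczkowski [Sw] proved that they cannot, and later asked whether the ring can be closed to within any prescribed error. Elgersma and Wagon found by computer a ring of 540 tetrahedra with a gap of about $10^{-17}$ [EW1]. They then answered Świerczkowski's question with the *quadrahelix* [EW2, EW3], which has $n$ tetrahedra and gap $O(1/n)$ for infinitely many $n$.

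The only known obstruction is arithmetic, and it permits gaps exponentially small in $n$. As far as we know, nothing faster than polynomial decay has been proved. In this paper we show that the true rate is exponential.

### 1.1. Statement of the Main Theorem

Fix $d\ge3$. By a *simplex* we mean a regular $d$-simplex in $\mathbb R^d$ with edges of length one. A *chain* of length $n\ge2$ is a sequence of simplices $T_1,\dots,T_n$, each the mirror image of its predecessor in a facet. It is *embedded* if the interiors are pairwise disjoint.

Following [EW2], the *gap* of the chain is the least Hausdorff distance between $T_n$ and a simplex $T_0\neq T_2$ obtained by reflecting $T_1$ in a facet. Let $\operatorname{gap}_d(n)$ be the least gap of an embedded chain of length at most $n$.

**Theorem 1.1.** *For each $d\ge3$ there is $c>0$ such that, for all large $n$,*
$$2^{-1/2}\,d^{-n}\ \le\ \operatorname{gap}_d(n)\ \le\ e^{-cn}.$$

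The two ends of the chain may also be prescribed independently.

**Theorem 1.2.** *For each $d\ge3$ there is $C$ with the following property. Let $T,T'$ be simplices at distance $\ell\ge C$, and let $0<\varepsilon<1/2$. Then there is an embedded chain $T=T_1,\dots,T_n$ with $T_n$ within Hausdorff distance $\varepsilon$ of $T'$, and*
$$n\le C\big(\ell+\log(1/\varepsilon)\big).$$

**Remark 1.3.** For $d\ge4$ we know of no earlier proof that $\operatorname{gap}_d(n)\to0$. We also know of no earlier version of Theorem 1.2, even without a bound on $n$.

**Remark 1.4.** Both terms in Theorem 1.2 are needed. Clearly $n\gg\ell$. There are $O(d^n)$ embedded chains of length $n$ starting at $T$, so the Borel–Cantelli lemma shows that almost every $T'$ requires $n\gg\log(1/\varepsilon)$ as $\varepsilon\to0$.

**Remark 1.5.** The constant $c$ depends on a spectral gap which we do not estimate. The best value of $c$ remains unknown.

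### 1.2. Methods

If overlaps are allowed, small gaps come from the pigeonhole principle. Exponentially many chains end in a region of polynomial volume, so two of them end exponentially close together. However, these two chains may cross each other. Equidistribution of random chains does not directly help either, since a random chain is embedded with exponentially small probability.

We build chains from long straight helices joined by pieces of bounded size, called *corners*. We construct a random corner whose averaging operator has norm at most $\eta$ at high frequencies, where $\eta$ is as small as we like. A succession of helices and corners is embedded whenever all the helices point upward. The probability of this is at least $(8d)^{-1}$ per corner, *independently of $\eta$*.

The upward chains are therefore sparse, but their loss of density is small compared with the gain from the spectral gap. A product of three such families fills a small ball in the group of motions, to an accuracy much finer than its radius. Concatenating families of doubling lengths gives a ball of fixed radius, filled to accuracy $\varepsilon$ by chains of length $O(\log(1/\varepsilon))$.

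Such a family behaves like a ball joint with a fixed range of movement. Three joints, placed at non-collinear vertices of a large polygon, give enough freedom to close the chain.

### 1.3. Exact closure?

We recall why the gap is never zero (see [Sw, De] and [EW2, Theorem 1]). The argument also proves the lower bound in Theorem 1.1.

Let $T_0,\dots,T_n$ be as above, with $T_1,\dots,T_n$ embedded, so that $T_{i+1}\ne T_{i-1}$. Each step replaces one vertex $V$ by $\frac2d\sum V'-V$, where the sum is over the other vertices. Choose a prime $p$ with $|2/d|_p>1$. Let $f$ be the barycentric coordinate, in $T_0$, of the vertex not belonging to $T_1$.

On the vertices of $T_1$, the function $f$ takes the values $0,\dots,0,-1$. The newest vertex is always kept at the next step. By induction, $|f|_p$ equals $|2/d|_p^{\,i-1}$ at the newest vertex of $T_i$ and is smaller at its other vertices. Hence $T_n\ne T_0$.

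Some vertex of $T_n$ therefore has a negative barycentric coordinate with respect to $T_0$. These coordinates lie in $d^{-n}\mathbb Z$, and the altitude of $T_0$ exceeds $2^{-1/2}$. So the gap is at least $2^{-1/2}d^{-n}$.

### 1.4. Ingredients

We use two results as black boxes. One is the spectral gap of Bourgain and Gamburd in $SO(3)$. The other is an estimate of Boutonnet and Ioana [BI] for Euclidean motions, which extends work of Lindenstrauss and Varjú [LV].

Several techniques also come from earlier work.

- Joining helices by reflections is the basis of [EW2]. The helix in higher dimensions is studied by Coxeter [Co].
- Harrow, Recht and Chuang [HRC] showed that a spectral gap yields approximation by unconstrained words of logarithmic length.
- Bourgain and Kontorovich [BK1, §3] work with products of independent pieces, pigeonholed so that they can be concatenated freely. In [BK2] the pieces have geometrically varying lengths. We use this device in §§5–6.
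- Our trilinear estimate is a form of the dimension argument of Sarnak and Xue [SX] and Gowers [Go].

### 1.5. Organization

Section 2 fixes notation and states the two spectral inputs. Section 3 encodes chains by words, and Section 4 constructs the random corner. Sections 5 and 6 build the joint. Both theorems are proved in Section 7. Implied constants depend only on $d$ unless we say otherwise.

## 2. Spectral Gaps for Groups of Motions

Write an isometry of $\mathbb R^d$ as $g(x)=\theta(g)x+v(g)$, and let $\tau_v$ be translation by $v$. Let $G$ be the group of orientation-preserving isometries. It is unimodular, of dimension $D=d(d+1)/2$, with Haar measure $dv\,d\kappa$, where $d\kappa$ is the Haar probability measure on $SO(d)$.

Put $|g|=|v(g)|+\|\theta(g)-1\|$, using the operator norm. Then
$$|gg'|\le|g|+|g'|,\qquad |g^{-1}|=|g|,\qquad |g^{-1}yg|\le(1+|v(g)|)\,|y|. \tag{2.1}$$
For $\delta\le1$, the set $B(\delta)=\{g\in G:|g|\le\delta\}$ has measure $\asymp\delta^D$.

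For $\xi\in\mathbb R^d$, define a unitary representation of $G$ on $L^2(SO(d))$ by
$$\pi_\xi(g)\varphi(\kappa)=\exp\big(-2\pi i\langle\kappa\xi,v(g)\rangle\big)\,\varphi(\theta(g)^{-1}\kappa).$$
For a measure $\mu$, write $\pi(\mu)=\int\pi(g)\,d\mu(g)$. For compactly supported $F\in L^2(G)$, set
$$F_\xi(\kappa)=\int F(\tau_v\kappa)\exp\big(-2\pi i\langle\kappa\xi,v\rangle\big)\,dv.$$
A change of variables and Plancherel's theorem give
$$(\mu*F)_\xi=\pi_\xi(\mu)F_\xi,\qquad \|F\|_2^2=\int\|F_\xi\|_2^2\,d\xi. \tag{2.2}$$

Let $\mathcal R$ be the family consisting of the $\pi_\xi$ with $|\xi|\ge1$, together with the restriction of $\pi_0$ to the space $L_0^2$ of functions of mean zero.

**Theorem 2.1.** *Let $S_0\subset SO(3)$ be a finite set of matrices with algebraic entries which generates a dense subgroup. There is $C$ such that, for every unitary representation $\psi$ of $SO(3)$ and every vector $f$,*
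$$\sup_{\kappa\in SO(3)}\|\psi(\kappa)f-f\|\le C\max_{s\in S_0}\|\psi(s)f-f\|.$$

*Proof.* Decompose $\psi$ into irreducibles and apply the spectral gap theorem of [BG1, BG2]. ∎

**Theorem 2.2** ([BI, Theorem 3.1]). *Let $\mu$ be a symmetric, finitely supported probability measure on $G$ whose support has no common fixed point in $\mathbb R^d$. Suppose that $\pi_0(\mu)$ has norm less than $1$ on $L^2_0$. Then there is $c_\mu>0$ such that*
$$\|\pi_\xi(\mu)\|\le1-c_\mu\min(|\xi|^2,1)\qquad(\xi\in\mathbb R^d).$$

## 3. Setup of the Helix and the Words

### 3.1. The Helix

Start with the vertices $V_0,\dots,V_d$ of a simplex, and define $V_j$ for all $j\in\mathbb Z$ by
$$V_j+V_{j+d+1}=\frac2d\,(V_{j+1}+\dots+V_{j+d}). \tag{3.1}$$
The simplices $\Delta_j=\operatorname{conv}(V_j,\dots,V_{j+d})$ form a bi-infinite chain. By (3.1), there are an isometry $A$ and an affine function $H$ with
$$AV_j=V_{j+1},\qquad H(V_j)=j\qquad(j\in\mathbb Z).$$
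Put $R=\theta(A)$, $h=1/|\nabla H|$ and $\mathbf e=h\nabla H$.

The gradient of an affine function $f$ is fixed by $R$ exactly when $f(V_j)$ is an arithmetic progression. So the fixed space of $R$ is $\mathbb R\mathbf e$, and $A$ translates a line parallel to $\mathbf e$ along itself.

The unit vectors $\alpha_j=V_{j+1}-V_j=R^j\alpha_0$ satisfy $\langle\alpha_j,\mathbf e\rangle=h$. In particular $0<h\le1$, and the invariant line meets the perpendicular bisector of $V_0V_1$. Take the point of intersection as the origin, and let $E$ be the reflection in this bisector. Then
$$A(x)=Rx+h\mathbf e,\qquad E(x)=x-2\langle x,\alpha_0\rangle\alpha_0 .$$

**Lemma 3.1.** *For $i<j$ there is a unit vector $u$ with $\langle u,\mathbf e\rangle\ge h$ such that $\langle x,u\rangle\le\langle x',u\rangle$ for all $x\in\Delta_i$ and $x'\in\Delta_j$. In particular, the $\Delta_j$ have disjoint interiors.*

*Proof.* We may take $i=0$. If $j\ge d$, the values of $H$ show that $u=\mathbf e$ works.

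Otherwise let $f$ be the barycentric coordinate of $V_0$ in $\Delta_0$. It vanishes at $V_1,\dots,V_d$ and equals $-1$ at $V_{d+1}$. By (3.1) and induction, $f(V_l)\le0$ for $1\le l\le2d$. Thus $f\ge0$ on $\Delta_0$ and $f\le0$ on $\Delta_j$. Take $u$ in the direction of $-\nabla f$, which is the direction of $V_{d+1}-V_0$. This vector has length at most $2$ and $\mathbf e$-component $(d+1)h$. ∎

**Lemma 3.2.** *If $i<0\le j$, then $\Delta_i$ and $E\Delta_j$ have disjoint interiors. Moreover $E\Delta_0=\Delta_0$.*

*Proof.* The reflection $E$ exchanges $V_0$ and $V_1$, and fixes every other $V_l$ with $1-d\le l\le d$. Hence $E\Delta_l=\Delta_l$ for $1-d\le l\le0$. Lemma 3.1 now covers the cases $j=0$ and $i\ge1-d$.

Suppose that $i\le-d$ and $j\ge1$. Then $H\le0$ on $\Delta_i$. We have $H(EV_l)=l-y_l$, where $y_l=2\langle V_l,\alpha_0\rangle$. Here $y_1=1$ and $y_2=\dots=y_d=0$. Since $|V_{l+d}-V_l|=1$, we also have $y_{l+d}\le y_l+2$. It follows that $y_l\le l$ for all $l\ge1$, so $H\ge0$ on $E\Delta_j$. ∎

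Let $\mathbb T$ be the closure in $O(d)$ of the group generated by $R$. Let $\mathbf e'=-2h(\alpha_0-h\mathbf e)$ be the component of $E\mathbf e$ orthogonal to $\mathbf e$.

**Lemma 3.3.** *The subgroup $\{t\in\mathbb T:t\mathbf e'=\pm\mathbf e'\}$ has Haar measure zero.*

*Proof.* Otherwise it has finite index, and some $R^k$ with $k\ge1$ fixes $\mathbf e'$. Then $R^k$ fixes $\alpha_0$, hence every $\alpha_j$, so $R^k=1$.

On the other hand, (3.1) says that $\sum_{j=0}^d(2j/d-1)\alpha_j=0$. Computing in the basis $\alpha_0,\dots,\alpha_{d-1}$ gives $\operatorname{tr}R=2/d-1$. This is not an algebraic integer, so $R$ has infinite order. ∎

### 3.2. Words and Their Polygons

A *word* is an expression
$$w=A^{k_0}EA^{k_1}E\cdots EA^{k_m},\qquad k_0,k_m\ge0,\quad k_1,\dots,k_{m-1}\ge1.$$
Its *length* is $\sum k_i$. We use the same letter for the isometry it represents.

Put $g_0=1$ and $g_{i+1}=g_iA^{k_i}E$. The $i$th *leg* of $w$ consists of the simplices $g_i\Delta_j$ with $0\le j<k_i$. The $i$th *side* is the segment from $g_i(0)$ to $g_i(k_ih\mathbf e)$, and has direction $\theta(g_i)\mathbf e$. Since $E\Delta_0=\Delta_0$ and $E(0)=0$, the legs form a chain and the sides form a polygonal path.

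Each leg lies within distance $r=\max_{x\in\Delta_0}|x|$ of its side. By Lemmas 3.1 and 3.2, there is no overlap within a leg or between consecutive legs. Hence
$$\text{overlaps can occur only between non-consecutive legs whose sides are within distance }2r. \tag{3.2}$$

Extend the first side backward and the last side forward to infinite rays. Call $w$ *clear* if, after this extension, any two non-consecutive sides are more than $2r$ apart. A *corner* is a clear word which begins and ends with $E$ and lies in $G$.

## 4. The Random Corner

In this section we prove the following.

**Theorem 4.1.** *For every $\eta>0$ there is a probability measure $\nu$, supported on finitely many corners, such that $\|\pi(\nu)\|\le\eta$ for all $\pi\in\mathcal R$.*

### 4.1. The Spectral Component

Let $A'=EAE$ and $\Gamma=\langle A,A'\rangle\cap G$. This is a normal subgroup of finite index in $\langle A,E\rangle$. Fix a finite symmetric generating set $S$ of $\Gamma$ with $1\in S$ and $ESE=S$.

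**Lemma 4.2.** *Uniformly over $\pi\in\mathcal R$ and vectors $f$,*
$$\sum_{s\in S}\|\pi(s)f-f\|^2\gg\|f\|^2. \tag{4.1}$$

*Proof.* The group $\langle R,E\rangle$ contains the reflection $R^jER^{-j}$ in $\alpha_j^\perp$ for every $j$. It therefore contains the linear parts of all symmetries of every $\Delta_j$. In particular it contains the reflections $s_a,s_b,s_c$ in the hyperplanes orthogonal to the unit vectors
$$a=V_0-V_1,\qquad b=V_{d+1}-V_1,\qquad c=V_2-V_1.$$
We have $\langle a,c\rangle=\langle b,c\rangle=1/2$, and (3.1) gives $\langle a,b\rangle=-1/d$. The Gram determinant is $(d-2)(d+1)/(2d^2)>0$, so these vectors span a three-dimensional space $U$.

The product $s_as_b$ is a rotation of $U$ through an angle $\phi$ with $2\cos\phi=4/d^2-2$. This is not an algebraic integer, so the rotation has infinite order. Its axis is not preserved by $s_c$, because $c$ is neither in $\operatorname{span}(a,b)$ nor orthogonal to it.

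Suitable powers of $s_as_b$ and of $s_cs_as_bs_c$ lie in $\theta(\Gamma)$. They are rotations of infinite order about distinct axes, so they generate a dense subgroup of $SO(U)$. Their entries are algebraic in the Gram–Schmidt basis of $U$. Theorem 2.1 gives
$$\|\pi_0(\kappa)f-f\|\ll\max_{s\in S}\|\pi_0(s)f-f\| \tag{4.2}$$
for all $\kappa\in SO(U)$. The same argument applies to $SO(\sigma U)$ for each $\sigma$ in the linear symmetry group $\mathfrak S_{d+1}$ of $\Delta_0$.

The representation of $\mathfrak S_{d+1}$ on $\mathfrak{so}(d)\cong\Lambda^2\mathbb R^d$ is irreducible [FH, Proposition 3.12]. Hence the Lie algebras of the groups $SO(\sigma U)$ span $\mathfrak{so}(d)$, and the product of these groups contains a neighbourhood of $1$. Since $SO(d)$ is compact and connected, each of its elements is a product of boundedly many elements of these groups. Thus (4.2) holds for all $\kappa\in SO(d)$. Averaging over $\kappa$ proves (4.1) for $\pi_0$ on $L_0^2$.

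Let $\mu$ be uniform on $S$. As $1\in S$, it follows that $\pi_0(\mu)$ has norm less than $1$ on $L^2_0$. The element $A^2\in\Gamma$ has no fixed point. Theorem 2.2 now gives (4.1) for the rest of $\mathcal R$. ∎

For $\pi\in\mathcal R$, let $\tilde\pi$ be the induced representation of the full isometry group. It acts on two copies of the space of $\pi$. An element $g\in G$ acts as $\pi(g)\oplus\pi(EgE)$, and $E$ exchanges the copies. Put $P=\frac12(1+\tilde\pi(A))$.

**Lemma 4.3.** *There is $c_1>0$ such that $\|P\tilde\pi(E)P\|\le1-c_1$ for all $\pi\in\mathcal R$.*

*Proof.* Since $ESE=S$, the bound (4.1) holds for $\tilde\pi$. The elements of $S$ are fixed products of $A^{\pm1}$ and $A'^{\pm1}$, so
$$\|\tilde\pi(A)f-f\|+\|\tilde\pi(A')f-f\|\gg\|f\|. \tag{4.3}$$
The norm in question equals $\|PP'\|$, where $P'=\frac12(1+\tilde\pi(A'))$. We have $\|Pf\|^2=\|f\|^2-\frac14\|\tilde\pi(A)f-f\|^2$, and similarly for $P'$.

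Suppose that $\|f\|=1$ and $\|PP'f\|>1-c_1$. Then $\tilde\pi(A')$ moves $f$ by $O(\sqrt{c_1})$, and $\tilde\pi(A)$ moves $P'f$ by $O(\sqrt{c_1})$. The first fact also gives $\|P'f-f\|\ll\sqrt{c_1}$. For small $c_1$ this contradicts (4.3). ∎

### 4.2. The Geometric Component

Let $J$ be odd and $M$ even. Choose integers $k_1,\dots,k_J$ independently and uniformly from $[M,2M)$, and set
$$w=EA^{k_1}EA^{k_2}\cdots EA^{k_J}E. \tag{4.4}$$

**Lemma 4.4.** *For fixed $J$, the probability that $w$ is clear tends to $1$ as $M\to\infty$.*

*Proof.* Put $\ell_i=k_i/M$ and $t_i=R^{k_i}$. By Weyl's criterion, the joint law of these variables tends to the product of Lebesgue and Haar measures on $([1,2]\times\mathbb T)^J$. The directions of the sides are
$$\omega_0=\mathbf e,\qquad \omega_{i+1}=Et_1E\cdots t_iE\mathbf e\quad(0\le i\le J).$$
For $j\ge i+2$, the distance between the lines carrying sides $i$ and $j$ is at least $Mh\,Q_{ij}$, where
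$$Q_{ij}=\Big|\,\omega_i\wedge\omega_j\wedge\sum_{i<l<j}\ell_l\,\omega_l\Big|.$$
The function $Q_{ij}$ is continuous. So it suffices to show that it is almost surely positive for the limiting measure.

Up to an orthogonal map, the triple $\omega_i,\omega_{i+1},\omega_{i+2}$ is $E\mathbf e,\ \mathbf e,\ t_{i+1}E\mathbf e$. By Lemma 3.3 it is almost surely linearly independent. The same lemma shows that, given $t_1,\dots,t_{j-2}$, the law of $\omega_j$ has no atoms. Hence $\omega_i$ and $\omega_j$ almost surely span a plane.

When both events hold, some $\omega_l$ with $i<l<j$ lies outside that plane. Then $Q_{ij}>0$ for almost all choices of the lengths. ∎

### 4.3. Conclusion

The average of $\tilde\pi(A^k)$ over $M\le k<2M$ is $PY=YP$, where $Y$ is the average over the even $k$ in that range. Group the factors of (4.4) in pairs. Lemma 4.3 gives
$$\|\mathbb E\,\tilde\pi(w)\|\le(1-c_1)^{(J-1)/2}.$$
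The operator $\mathbb E[\mathbf 1_{w\in G}\,\pi(w)]$ is a diagonal block of $\mathbb E\,\tilde\pi(w)$, so it obeys the same bound. Also $w\in G$ whenever $\sum k_i$ is even, which has probability $1/2$.

Let $\nu$ be the law of $w$ conditioned on being clear and in $G$. By Lemma 4.4,
$$\|\pi(\nu)\|\le\frac{(1-c_1)^{(J-1)/2}+o(1)}{1/2-o(1)}\qquad(M\to\infty),$$
uniformly over $\mathcal R$. Taking $J$ large and then $M$ large proves Theorem 4.1. ∎

We record two consequences. From now on, put
$$\gamma=\frac1{16d}.$$

**Corollary 4.5.**

(i) *The linear parts of corners are dense in $SO(d)$.*

(ii) *If $\eta\le1/(4d)$, then for every unit vector $u$,*
$$\nu\{w:\langle\theta(w)\mathbf e,u\rangle\ge2\gamma\}\ge2\gamma.$$

*Proof.* (i) Let $O$ be a neighbourhood of $1$ in $SO(d)$, of measure $|O|$, and take $\eta<|O|$. For every $\kappa$,
$$\langle\pi_0(\nu)\mathbf 1_O,\mathbf 1_{\kappa O}\rangle\ge|O|^2-\eta|O|>0.$$
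So some corner has linear part in $\kappa OO^{-1}$.

(ii) Let $X=\langle\theta(w)\mathbf e,u\rangle$. Every nontrivial irreducible representation of $SO(d)$ occurs in $L^2_0$. Applying Theorem 4.1 to the constituents of $\mathbb C^d$ and $\mathbb C^d\otimes\mathbb C^d$ gives $|\mathbb EX|\le\eta$ and $|\mathbb EX^2-1/d|\le\eta$. Since $|X|\le1$,
$$\mathbb E\max(X,0)\ge\tfrac12\,\mathbb E(X+X^2)\ge\frac1{4d}=4\gamma.$$
The left side is at most $2\gamma+\mathbb P(X\ge2\gamma)$. ∎

## 5. Small Scales I: The $L^2$ Norm of a Block

Fix $\eta=\gamma^{8D}$ and a corresponding measure $\nu$ from Theorem 4.1. Let $L$ bound the total length of the sides of each corner in its support. Fix an even integer $\Lambda$ with
$$\gamma\Lambda h>2L+2r.$$

A *string of size $m\ge1$* is a word
$$g=A^\Lambda w_1\,A^\Lambda w_2\cdots A^\Lambda w_m,\qquad w_i\in\operatorname{supp}\nu.$$
It lies in $G$, and both its length and $|v(g)|$ are $O(m)$. Its *headings* are the vectors $\theta(A^\Lambda w_1\cdots A^\Lambda w_i)\mathbf e$ for $1\le i\le m$. Call the string *ascending* if every heading $\omega$ satisfies $\langle\omega,\mathbf e\rangle\ge\gamma$.

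**Lemma 5.1.** *Ascending strings are clear.*

*Proof.* The extended path has the form $C_0,K_1,C_1,\dots,K_m,C_m$. Here $K_i$ is the part coming from $w_i$, and has diameter at most $L$. The parts $C_0$ and $C_m$ are rays, and the other $C_i$ are sides of length $\Lambda h$.

Take two non-consecutive sides. If both belong to $C_{i-1}\cup K_i\cup C_i$ for some $i$, they are more than $2r$ apart because $w_i$ is clear.

Otherwise an entire $C_i$, with $0<i<m$, lies between them along the path. Measure height by $\langle\cdot,\mathbf e\rangle$. Every $C_l$ rises, and each finite one rises by at least $\gamma\Lambda h>L$. Therefore the path before $C_i$ is at most $L$ higher than the start of $C_i$. Likewise the path after $C_i$ is at most $L$ lower than the end of $C_i$. The two sides are thus at least $\gamma\Lambda h-2L>2r$ apart. ∎

Let $\chi_\delta$ be the uniform probability density on $B(\delta)$.

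**Proposition 5.2.** *Let $m$ be sufficiently large, let $\delta=\gamma^{15m}$, and let $u$ be a unit vector. There are a unit vector $u'$ and a probability measure $\sigma$ on strings of size $m$ such that:*

(i) *every heading $\omega$ of every $g\in\operatorname{supp}\sigma$ satisfies $\langle\omega,u\rangle\ge2\gamma$;*

(ii) *$|\theta(g)^{-1}u-u'|\le1/m$ for every $g\in\operatorname{supp}\sigma$;*

(iii) *$\|\sigma*\chi_\delta\|_2\ll\gamma^{-m}$.*

We call $\sigma$ a *block of size $m$ from $u$ to $u'$*.

*Proof.* Choose $w_1,\dots,w_m$ independently with law $\nu$, and let $\nu_m$ be the law of the resulting string. Apply Corollary 4.5(ii) to each $w_i$ in turn, given the preceding ones. It shows that the condition in (i) holds with probability at least $(2\gamma)^m$.

The unit sphere has a $(1/m)$-net with at most $(3m)^d\le2^m$ points. So for some point $u'$ of the net, the conditions in (i) and (ii) hold together with probability at least $\gamma^m$. Let $\sigma$ be $\nu_m$ conditioned on this event. Then $\sigma\le\gamma^{-m}\nu_m$, and it remains to show that $F=\nu_m*\chi_\delta$ has $\|F\|_2\ll1$.

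We have $\|\pi(\nu_m)\|\le\eta^m$ for $\pi\in\mathcal R$, and
$$\eta^m\|\chi_\delta\|_2\ll\gamma^{8Dm}\gamma^{-15Dm/2}\le1.$$
By (2.2), the frequencies $|\xi|\ge1$ contribute $O(1)$ to $\|F\|_2^2$.

For $|\xi|<1$ we use $F\ge0$, which gives $|F_\xi|\le F_0$ pointwise. The function $(\chi_\delta)_0$ has mean one and norm $O(\|\chi_\delta\|_2)$. Hence
$$\|F_0\|_2\le1+O\big(\eta^m\|\chi_\delta\|_2\big)\ll1 .$$
These frequencies therefore also contribute $O(1)$. ∎

## 6. Small Scales II: Products of Three Blocks

The goal of this section is the joint described in §1.2.

**Theorem 6.1.** *There is $\rho_0>0$ with the following property. For every $0<\varepsilon<1/2$ there is $b\in G$ such that each element of $B(\rho_0)\,b$ can be written as $wy$, where $w$ is an ascending string of length $O(\log(1/\varepsilon))$ and $|y|\le\varepsilon$.*

### 6.1. The Trilinear Estimate

**Lemma 6.2.** *Let $F_1,F_2,F_3\in L^2(G)$ be supported in $\{g:|v(g)|\le Z\}$, where $Z\ge1$. Put $F=F_1*F_2*F_3$. For $g\in G$ and $y\in B(1)$,*
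$$|F(yg)-F(g)|\ll Z^{d/2}\,|y|^{1/2}\,\|F_1\|_2\|F_2\|_2\|F_3\|_2 .$$

*Proof.* Let $\lambda$ be the left regular representation of $G$. By Cauchy–Schwarz in the last convolution, it suffices to prove the operator bound
$$\|(\lambda(y)-1)\lambda(F_1)\|\ll Z^{d/2}|y|^{1/2}\|F_1\|_2. \tag{6.1}$$

Let $\psi$ be an irreducible unitary representation of $SO(d)$, of dimension $N$. Each standard generator of $\mathfrak{so}(d)$ lies in a copy of $\mathfrak{so}(3)$, so it acts with norm $O(N)$. Hence $\|\psi(\kappa)-1\|\ll\min(1,N\|\kappa-1\|)$. For $\varphi\in L^2(SO(d))$, Plancherel's formula gives $\|\psi(\varphi)\|\le N^{-1/2}\|\varphi\|_2$. Together,
$$\|(\psi(\kappa)-1)\psi(\varphi)\|\ll\|\kappa-1\|^{1/2}\|\varphi\|_2. \tag{6.2}$$
This bound is uniform in $\psi$, so it holds for every unitary representation.

For $|q|\le1$, let $G_q\cong SO(d)$ be the stabilizer of the point $q$. Each element of $G$ is uniquely $\kappa\tau_x$ with $\kappa\in G_q$, and Haar measure is $d\kappa\,dx$. Apply (6.2) to $\lambda|_{G_q}$ and $\varphi(\kappa)=F_1(\kappa\tau_x)$, and integrate over $|x|\le Z+2$. Cauchy–Schwarz then gives (6.1) for $y\in G_q$.

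Finally, let $|v|\le1$. Working in a plane containing $v$, choose a unit vector $q$ and $\kappa\in G_0$ with $q-\kappa q=v$ and $\|\kappa-1\|=|v|$. Then $\tau_v=(\tau_q\kappa\tau_q^{-1})\kappa^{-1}$. So any $y\in B(1)$ is a product of three elements of $G_q\cup G_0$, each of size $O(|y|)$. The triangle inequality gives (6.1). ∎

**Lemma 6.3.** *Let $m$ be sufficiently large and let $\sigma_1,\sigma_2,\sigma_3$ be blocks of size $m$. Put $X=\{g_1g_2g_3:g_i\in\operatorname{supp}\sigma_i\}$. There is $b\in G$ with*
$$B(\gamma^{7m})\,b\subset X\,B(\gamma^{14m}).$$

*Proof.* Let $\delta=\gamma^{15m}$, $F_i=\sigma_i*\chi_\delta$ and $F=F_1*F_2*F_3$. Then $F$ is a continuous probability density, supported on a set of measure $O(m^d)$. Choose $b$ with $F(b)\gg m^{-d}$.

For $|y|\le\gamma^{7m}$, Lemma 6.2 and Proposition 5.2(iii) give
$$|F(yb)-F(b)|\ll m^{d/2}\gamma^{7m/2}\gamma^{-3m}=m^{d/2}\gamma^{m/2}.$$
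So $F(yb)>0$ when $m$ is large. Hence $yb=g_1y_1g_2y_2g_3y_3$ for some $g_i\in\operatorname{supp}\sigma_i$ and $|y_i|\le\delta$. By (2.1) this equals $g_1g_2g_3y'$ with $|y'|\ll m\delta$. For large $m$ we get $|y'|\le\gamma^{14m}$. ∎

### 6.2. Conclusion

Fix $m_0\ge6/\gamma$ so large that Proposition 5.2 and Lemma 6.3 hold for all $m\ge m_0$. Put $m_j=2^jm_0$ and $\rho_j=\gamma^{7m_j}$, so that $\rho_{j+1}=\rho_j^2$.

Choose successively three blocks of size $m_0$, three of size $m_1$, and so on. The $i$th block goes from $u_i$ to $u_{i+1}$, starting with $u_1=\mathbf e$.

Take any string $g_i$ from the $i$th block, for each $i$. By Proposition 5.2(ii) and induction,
$$|\theta(g_1\cdots g_{i-1})^{-1}\mathbf e-u_i|\le\sum_{j\ge0}\frac3{m_j}\le\gamma.$$
Together with Proposition 5.2(i), this shows that every concatenation $g_1\cdots g_i$ is ascending.

Apply Lemma 6.3 to the three blocks of size $m_j$. It gives $X_j$ and $b_j$ with $B(\rho_j)b_j\subset X_jB(\rho_{j+1})$. Iterating,
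$$B(\rho_0)\,b_0b_1\cdots b_{J-1}\subset X_0X_1\cdots X_{J-1}\,B(\rho_J).$$
Let $J\ge1$ be least with $\rho_J\le\varepsilon$. The strings in $X_0\cdots X_{J-1}$ have length $O(m_J)=O(\log(1/\varepsilon))$. This proves Theorem 6.1, with $b=b_0\cdots b_{J-1}$. ∎

## 7. Putting the Chain Together

### 7.1. A Polygon with Three Joints

**Theorem 7.1.** *For each $a>-1$ there is $C$ with the following property. Let $x\in G$ satisfy $\langle\theta(x)\mathbf e,\mathbf e\rangle\ge a$, and let $0<\varepsilon<1/2$. Then there is a word $W$, with nonempty first and last legs, such that:*

(i) *$|W^{-1}x|\le\varepsilon$;*

(ii) *the length of $W$ is at most $C(|v(x)|+\log(1/\varepsilon))$;*

(iii) *any two non-consecutive sides of $W$, other than the pair formed by the first and last, are more than $2r$ apart.*

*Proof.* Suppose not. For each $i$, take a pair $(x_i,\varepsilon_i)$ for which the constant $C=i^2$ fails, and put
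$$N_i=i\,\big(|v(x_i)|+\log(1/\varepsilon_i)\big).$$
Along a subsequence we shall construct words of length $O(N_i)$ satisfying (i) and (iii), which is a contradiction. We drop the index $i$. In this proof, implied constants may depend on the subsequence.

Apply Theorem 6.1 with accuracy $\varepsilon/N^2$, and let $b$ be the resulting element. The strings it supplies have length $o(N)$. Since $b$ is itself approximated by one of them, $|v(b)|=o(N)$. Also $|v(x)|=o(N)$. Pass to a subsequence on which $\theta(x)\to\kappa_*$ and $\theta(b)\to\beta$. Then $\langle\kappa_*\mathbf e,\mathbf e\rangle\ge a$ and $\langle\beta\mathbf e,\mathbf e\rangle\ge\gamma$.

*The model polygon.* Choose three non-collinear points $q_1,q_2,q_3$, all different from $0$. At $0$, draw a short segment arriving in direction $\kappa_*\mathbf e$ and one leaving in direction $\mathbf e$. At each $q_j$, draw a short segment arriving in direction $\mathbf e$ and one leaving in direction $\beta\mathbf e$. None of these pairs doubles back, so we obtain four disjoint simple arcs.

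Join the end of each arc to the start of the next, in the cyclic order $0,q_1,q_2,q_3$, by two segments through a generic point. Since $d\ge3$, the result is a simple closed polygon. Vertices with a straight angle are allowed.

Number the sides $0,\dots,s$ starting from the origin, and let their lengths be $\ell_0,\dots,\ell_s$. For each side choose $K_l\in SO(d)$ taking $\mathbf e$ to its direction. We take $K_0=1$ and $K_s=\kappa_*$. On the sides arriving at and leaving each $q_j$, we take $1$ and $\beta$ respectively. With $\beta_l=K_{l-1}^{-1}K_l$, we have
$$\tau_{\ell_0\mathbf e}\,\beta_1\,\tau_{\ell_1\mathbf e}\cdots\beta_s\,\tau_{\ell_s\mathbf e}=\kappa_*. \tag{7.1}$$

For $\boldsymbol\kappa=(\kappa_1,\kappa_2,\kappa_3)\in SO(d)^3$, let $\Phi(\boldsymbol\kappa)$ be the product in (7.1) with the factor $\beta$ at $q_j$ replaced by $\kappa_j\beta$. The map $\Phi:SO(d)^3\to G$ is a submersion at $\boldsymbol\kappa=1$. Indeed, after right translation, the image of its derivative contains the vector fields $z\mapsto X(z-q_j)$ for all $X\in\mathfrak{so}(d)$. Their differences give the translations in $(q_2-q_1)^\perp$ and $(q_3-q_1)^\perp$, and these two hyperplanes span $\mathbb R^d$.

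*Replacing the model by words.* Let $\zeta>0$ be small. At each vertex other than $0,q_1,q_2,q_3$, use Corollary 4.5(i) to choose a corner $z_l$ with $\|\theta(z_l)-\beta_l\|<\zeta$. These corners depend on $\zeta$ but not on $N$. At $q_j$, put $z_l=\kappa_jb$.

The integers $k$ with $\|R^k-1\|<\zeta$ have bounded gaps. So we may choose such integers $k_l$ with $k_lh=N\ell_l+O_\zeta(1)$. Define
$$\Phi_N(\boldsymbol\kappa)=A^{k_0}z_1A^{k_1}\cdots z_sA^{k_s}.$$

Let $g\mapsto\bar g$ be the automorphism of $G$ which divides translation parts by $N$. Both $\Phi$ and $\overline{\Phi_N}$ have the form $c_0\kappa_1c_1\kappa_2c_2\kappa_3c_3$. Their coefficients $c_l\in G$ differ by $O(\zeta)+o(1)$, with an implied constant independent of $\zeta$. Moreover $\bar x\to\kappa_*=\Phi(1)$.

Apply the implicit function theorem, with the coefficients and the target as parameters. For $\zeta$ small and then $N$ large, it gives $\boldsymbol\kappa$ such that
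$$\Phi_N(\boldsymbol\kappa)=x,\qquad |\kappa_j|\le O(\zeta)+o(1)<\rho_0.$$

By Theorem 6.1, $\kappa_jb=w_jy_j$, where $w_j$ is an ascending string of length $o(N)$ and $|y_j|\le\varepsilon/N^2$. Let $W$ be the word obtained from $\Phi_N(\boldsymbol\kappa)$ by replacing each $\kappa_jb$ with $w_j$. It has length $O(N)$. By (2.1), $|W^{-1}x|\ll N\cdot\varepsilon/N^2$, which gives (i) for large $N$.

*Separation.* The path of $W$ consists of $s+1$ long sides. They are joined by $s$ clusters of diameter $o(N)$, which come from the corners and from the $w_j$. After scaling by $1/N$, each long side lies within $O(\zeta)+o(1)$ of the corresponding side of the model. Each cluster lies within the same distance of the corresponding vertex.

Take two non-consecutive sides of $W$, other than the first and last together. Suppose both belong to the union of one cluster and its two adjoining long sides. Then they are more than $2r$ apart, because corners are clear, and so are the $w_j$ by Lemma 5.1.

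In every other case the corresponding sides or vertices of the model are disjoint. For $\zeta$ small, the two sides are then at distance $\gg N$. This proves (iii). ∎

### 7.2. Conclusion

*Proof of Theorem 1.1.* The lower bound was proved in §1.3. For the upper bound, let $\delta$ be small and apply Theorem 7.1 with $x=\tau_{-\delta\mathbf e}$ and $\varepsilon=\delta^2$. We obtain a word $W$ of length $n\ll\log(1/\delta)$. By (3.2), only its first and last legs could overlap.

The first leg consists of simplices $\Delta_j$ with $j\ge0$. The last consists of simplices $W\Delta_i$ with $-n\le i<0$. For $z\in\Delta_i$ we have $|z|\ll n$, so
$$W(z)=z-\delta\mathbf e+O(n\delta^2). \tag{7.2}$$
Take $u$ from Lemma 3.1 for the pair $i,j$. For $z'\in\Delta_j$ and $\delta$ small,
$$\langle W(z),u\rangle\le\langle z,u\rangle-h\delta+O(n\delta^2)<\langle z',u\rangle.$$
Thus the chain is embedded.

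Its first two simplices are $\Delta_0$ and $\Delta_1$, and its last is $W\Delta_{-1}$. Taking $T_0=\Delta_{-1}$, we see from (7.2) that the gap is at most $2\delta$. So for every small $\delta$ there is an embedded chain of length $O(\log(1/\delta))$ and gap at most $2\delta$, which is the upper bound. ∎

*Proof of Theorem 1.2.* Let $u$ be the unit vector pointing from the centre of $T'$ to the centre of $T$. Let $g$ be uniform among the elements of $G$ with $g\Delta_0=T$, and put $X=\langle\theta(g)\mathbf e,u\rangle$. The rotation group of a simplex acts irreducibly on $\mathbb R^d$, so $\mathbb EX=0$ and $\mathbb EX^2=1/d$. As in Corollary 4.5, $\mathbb E\max(X,0)\ge1/(2d)$. The same reasoning applies to $T'$. We can therefore choose $g,g'\in G$ with
$$g\Delta_0=T,\qquad g'\Delta_{-1}=T',\qquad \langle\theta(g)\mathbf e,u\rangle\ge\frac1{2d},\qquad\langle\theta(g')\mathbf e,u\rangle\ge\frac1{2d}.$$

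Put $x=g^{-1}g'$. Then $|v(x)|=\ell+O(1)$ and $\langle\theta(x)\mathbf e,\mathbf e\rangle\ge-1+1/(2d^2)$. Apply Theorem 7.1 with accuracy a small constant times $\varepsilon$, and move the resulting chain by $g$. It starts at $T$, ends within $\varepsilon$ of $T'$, and has length $O(\ell+\log(1/\varepsilon))$.

The function $\langle\cdot,u\rangle$ increases along both the first side and the last. The first side starts within $O(1)$ of $T$, and the last ends within $O(1)$ of $T'$. These two sides are therefore at least $\ell-O(1)$ apart, which exceeds $2r$ when $C$ is large. By (3.2), the chain is embedded. ∎
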